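\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[british]{babel}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\subset}{\subseteq}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Short proofs of Ore- and P\'osa-type conditions]{Short proofs of Ore- and P\'osa-type conditions\\ for almost partitioning $2$-edge-coloured graphs\\ into monochromatic cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arras proved that all but $o(n)$ vertices of a $2$-edge-coloured graph on $n$ vertices can be partitioned into a red and a blue cycle if its degree sequence satisfies $d_i > i + n/2 + o(n)$ for all $i<n/4$, and into three monochromatic cycles if non-adjacent vertices have degree sum at least $4n/3+o(n)$. We give short proofs of both theorems. The only results we take from the literature are the regularity lemma and Hall's theorem. The proof for two cycles also yields the Ore-type theorem of Bar\'at and S\'ark\"ozy.
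\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background}
Lehel conjectured that the vertices of a $2$-edge-coloured complete graph can always be partitioned into a red and a blue cycle.\footnote{As usual in this area, the empty set, a single vertex and a single edge count as cycles of either colour.} \L{}uczak, R\"odl, and Szemer\'edi~\cite{LRS98} and later Allen~\cite{All08} proved this for large graphs, and Bessy and Thomass\'e~\cite{BT10} settled it in full. Balogh, Bar\'at, Gerbner, Gy\'arf\'as, and S\'ark\"ozy~\cite{BBG+14} conjectured that minimum degree above $3n/4$ can take the place of completeness, and obtained an approximate result. It was sharpened by DeBiasio and Nelsen~\cite{DN17}, and Letzter~\cite{Let19} then proved the conjecture for large $n$. For three cycles, Pokrovskiy~\cite{Pok23} conjectured the threshold $2n/3$, and Allen, B\"ottcher, Lang, Skokan, and Stein~\cite{ABL+24} showed that minimum degree $2n/3+o(n)$ is enough.

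If $o(n)$ vertices may stay uncovered, some vertices can be allowed a much smaller degree. Bar\'at and S\'ark\"ozy~\cite{BS16} showed that a red and a blue cycle suffice when any two non-adjacent vertices have degree sum at least $3n/2+o(n)$. Arras~\cite{Arr23} found a degree sequence condition for two cycles and a degree sum condition for three.

\subsection{Main results}
We reprove both main theorems of Arras, with unchanged hypotheses and conclusions.

\begin{theorem}[Arras~\cite{Arr23}]\label{thm:two}
Let $\beta>0$ and let $n$ be sufficiently large in terms of $\beta$. Suppose that $G$ is a $2$-edge-coloured graph with degree sequence $d_1\leq\dots\leq d_n$, and that $d_i>i+(1/2+\beta)n$ whenever $1\leq i<n/4$. Then $G$ contains a red and a blue cycle that are vertex-disjoint and cover at least $(1-\beta)n$ vertices.
\end{theorem}

\begin{theorem}[Arras~\cite{Arr23}]\label{thm:three}
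Let $\beta>0$ and let $n$ be sufficiently large in terms of $\beta$. Suppose that $G$ is a $2$-edge-coloured graph on $n$ vertices, and that $\deg(u)+\deg(v)\geq(4/3+\beta)n$ for any two distinct non-adjacent vertices $u,v$. Then $G$ contains three monochromatic cycles that are pairwise vertex-disjoint and cover at least $(1-\beta)n$ vertices.
\end{theorem}

Arras also conjectured versions without error terms, which we do not address.

\subsection{Methodology}
The framework is that of \cite{ABL+24,Arr23}, namely the connected matching method of \L{}uczak~\cite{Luc99} in its fractional form (see~\cite{CHM14}). It asks for two or three monochromatic components of a reduced graph whose union has no \emph{contracting} set, that is, no set larger than its neighbourhood. Finding these components is the main work in~\cite{Arr23}, where it occupies Sections~6 and~7.\footnote{Section numbers refer to the arXiv version of~\cite{Arr23}.} This is the part that we simplify, in three ways.

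First, for two cycles we discard the degree sequence. We only retain that two non-empty sets with no edge between them have total size below $n/2$. A contracting set would produce two edgeless pairs of total size above $n$, which quickly gives a contradiction. The same argument covers the theorem of Bar\'at and S\'ark\"ozy (Remark~\ref{rem:BS}), whose hypothesis does not imply that of Theorem~\ref{thm:two}, as shown in \cite[Section~3]{Arr23}.

Second, for three cycles we start from a largest intersection of a red and a blue component. One short criterion (Lemma~\ref{lem:small}) then handles every colouring except those with exactly two components of each colour. In that case, the largest intersection singles out two triples of components, and one degree count shows that they cannot both fail (Lemma~\ref{lem:four}). This replaces the separate treatment of plain, mixed and split colourings in~\cite{Arr23}, including the six lemmas on evenly split colourings.

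Third, the reduced graph inherits the degree sum condition only up to exceptional pairs, which are carried through the whole analysis in~\cite{Arr23}. We remove them once, beforehand, so that neither structural lemma contains an error term. The idea of passing to an exact problem, after grouping small components, is borrowed from work of Buci\'c, Letzter, and Sudakov~\cite{BLS19} and Letzter~\cite{Let22} on almost complete (bipartite) graphs.

Several individual steps are adapted from \cite[Section~7]{Arr23}, which in turn follows~\cite{ABL+24}. These are summing the degree condition over three non-adjacent pairs, the use of $2n/3$ doubly covered vertices in Case~2 of Section~\ref{subsec:cases}, and the way a contracting set is located in the first half of the proof of Lemma~\ref{lem:four}. All of them are proved here.

\subsection{Organisation of the paper}
Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:tools} turns components of a reduced graph into cycles. In Section~\ref{sec:main}, we state the two structural lemmas and deduce Theorems~\ref{thm:two} and~\ref{thm:three}. The structural lemmas are proved in Sections~\ref{sec:two} and~\ref{sec:three}.

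\section{Notation}\label{sec:notation}
Let $[r]:=\{1,\dots,r\}$. We write $x\ll y$ to say that $x>0$ is sufficiently small in terms of $y$. The host graph $G$ is always simple, with one colour on each edge. For auxiliary graphs we allow more: a \emph{coloured graph} is a non-empty finite graph, possibly with loops, each of whose edges is red, blue or both.

In a graph $F$, we let $N_F(v):=\{w \mid vw\in E(F)\}$ and $\deg_F(v):=|N_F(v)|$, so a loop contributes one to the degree. For a vertex set $S$, we let $N_F(S):=\bigcup_{v\in S}N_F(v)$. This set may intersect $S$.

A \emph{component} of a coloured graph $F$ always means a connected component of its spanning red subgraph or of its spanning blue subgraph. Thus every vertex lies in exactly one red and one blue component. We use the same symbol for a component and its vertex set. When some components have been selected, we call them \emph{kept} and all others \emph{lost}. The \emph{union} of the kept components is the graph on all of $V(F)$ formed by their edges.

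\section{Tools for embedding cycles}\label{sec:tools}

\subsection{Matchings}
A vertex set $S$ of a graph $H$ is \emph{contracting} if $|N_H(S)|<|S|$. We put
\[
c(H):=\max\{|S|-|N_H(S)| \mid S\subset V(H)\},
\]
so $c(H)=0$ if and only if there is no contracting set. The defect form of Hall's theorem~\cite{Ore55}, applied between two copies of $V(H)$, reads as follows.

\begin{lemma}[Hall's theorem]\label{lem:Hall}
Every graph $H$ has a set $I$ of $|V(H)|-c(H)$ vertices and an injection $\pi\colon I\to V(H)$ such that $\pi(i)\in N_H(i)$ for all $i\in I$.
\end{lemma}

The proofs of both structural lemmas use the following facts.

\begin{observation}\label{obs:basic}
Let $F$ be a coloured graph on $n$ vertices, and let $H$ be a union of components that cover $V(F)$. Suppose that $S$ is a minimal contracting set of $H$, and put $N:=N_H(S)$ and $T:=V(F)\setminus N$. Then:
\begin{enumerate}
\item $S\subset T$, $|S|+|T|>n$ and $|N|<n/2<|T|$.
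\item The lost components are pairwise disjoint, and every edge of $F$ between $S$ and $T$ belongs to one of them.
\end{enumerate}
\end{observation}

\begin{proof}
As $N_H(S\setminus N)\subset N\setminus S$, the set $S\setminus N$ is also contracting. So $S\cap N=\emptyset$ by minimality, and (1) follows from $|N|<|S|$. For (2), note that at most one of the two components of any vertex is lost, and that $H$ has no edge between $S$ and $T$.
\end{proof}

\subsection{Regularity}
The \emph{density} of a pair $(A,B)$ of disjoint non-empty vertex sets is $e(A,B)/(|A||B|)$. The pair is \emph{$\epsilon$-regular} if its density differs by at most $\epsilon$ from that of $(A',B')$ whenever $A'\subset A$ and $B'\subset B$ satisfy $|A'|\geq\epsilon|A|$ and $|B'|\geq\epsilon|B|$. We use the two-colour degree form of Szemer\'edi's regularity lemma; see \cite[Theorems~1.10 and~1.18]{KS96} or \cite[Section~3]{ABL+24}.

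\begin{lemma}[Regularity lemma]\label{lem:RL}
For all $\epsilon,d>0$, there is $M$ such that every $2$-edge-coloured graph $G$ on $n\geq M$ vertices has disjoint vertex sets $V_1,\dots,V_r$ of a common size $m$ and a subgraph $G'$ on their union with the following properties:
\begin{enumerate}
\item $r\leq M$, $rm\geq(1-\epsilon)n$, and no $V_i$ contains an edge of $G'$.
\item $\deg_{G'}(v)\geq\deg_G(v)-(2d+\epsilon)n$ for all $v\in V(G')$.
\item In each colour of $G'$, every pair $(V_i,V_j)$ with $i\neq j$ is $\epsilon$-regular and has density $0$ or at least $d$.
\end{enumerate}
\end{lemma}

The next lemma contains all that we need from the connected matching method. It is standard, and we prove it for completeness.

\begin{lemma}[From components to cycles]\label{lem:reduced}
Let $1/n\ll\delta<1$ and let $G$ be a $2$-edge-coloured graph on $n$ vertices. Then there are disjoint vertex sets $V_1,\dots,V_r$ of a common size $m$ with $rm\geq(1-\delta)n$, and a coloured graph $\Gamma$ on $[r]$, such that:
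\begin{enumerate}
\item For all $i\in[r]$, every $v\in V_i$ has at most $\delta n$ neighbours in $G$ outside $\bigcup_{j\in N_\Gamma(i)}V_j$.
\item If $H$ is the union of distinct components $K_1,\dots,K_t$ of $\Gamma$, then $G$ has pairwise vertex-disjoint monochromatic cycles $C_1,\dots,C_t$, with $C_s$ of the colour of $K_s$, that cover at least $(1-\delta-c(H)/r)n$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:RL} with $d:=\delta/4$ and $\epsilon:=d^2/4$. As $n$ is large, $m$ is large in terms of $r$ and $\delta$. Give $\Gamma$ an edge $ij$ in each colour that $G'$ uses between $V_i$ and $V_j$. Then $\Gamma$ has no loops, and (1) holds.

For (2), take $\pi\colon I\to[r]$ from Lemma~\ref{lem:Hall} and let $q:=\lfloor(1/2-d)m\rfloor$. Assign each $i\in I$ to one $K_s$ that contains the edge $i\pi(i)$. If nothing is assigned to $K_s$, let $C_s$ be empty. Otherwise, take a closed walk that passes twice through each edge of a spanning tree of $K_s$. For every $i$ assigned to $K_s$, insert into this walk $q$ consecutive round trips from $i$ to $\pi(i)$ and back. The resulting walks have total length at least
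\[
2q|I|\geq(1-3d)m(r-c(H))\geq(1-\delta-c(H)/r)n.
\]
Every vertex of $\Gamma$ lies in at most two pairs $(i,\pi(i))$ and at most two trees, so it is visited at most $2q+2r$ times in total.

We turn the walks, one at a time, into cycles of the same length, using a vertex of $V_j$ for each visit to $j$. Call a vertex \emph{free} if it is neither used nor reserved. At most $\lceil\epsilon m\rceil$ vertices will be reserved at any time, so each $V_j$ always has at least $dm$ free vertices. Let $w_1\dots w_\ell w_1$ be the current walk, and consider only edges of its colour. Since $(d-\epsilon)d\geq3\epsilon$, regularity gives the following for every edge $jk$ of the walk:
\begin{equation}\label{eq:greedy}
\begin{gathered}
\text{every set of at least $\epsilon m$ vertices of $V_j$ contains}\\
\text{a vertex with at least $3\epsilon m$ free neighbours in $V_k$.}
\end{gathered}
\end{equation}
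Starting in the middle of a round trip, we may assume $w_2=w_\ell$. Pick a free $x_1\in V_{w_1}$ with at least $3\epsilon m$ free neighbours in $V_{w_2}$, and reserve a set $Z$ of $\lceil\epsilon m\rceil$ of them. For $k=2,\dots,\ell-2$, use \eqref{eq:greedy} to pick a free neighbour $x_k\in V_{w_k}$ of $x_{k-1}$ with at least $3\epsilon m$ free neighbours in $V_{w_{k+1}}$. By regularity, some free neighbour $x_{\ell-1}\in V_{w_{\ell-1}}$ of $x_{\ell-2}$ is adjacent to some $x_\ell\in Z$. This closes the cycle $x_1\dots x_\ell$, and we release the rest of $Z$.
\end{proof}

\section{Proof of the main results}\label{sec:main}
In both proofs we may assume $\beta<1$.

\subsection{A P\'osa-type condition for two cycles}
We use a variant of the bipartite holes of McDiarmid and Yolov~\cite{MY17} in which the two sides may overlap.

\begin{definition}
A \emph{hole} in a graph is a pair $(A,B)$ of non-empty vertex sets such that no vertex of $A$ has a neighbour in $B$. Its \emph{size} is $|A|+|B|$.
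\end{definition}

\begin{lemma}[Structural lemma for two cycles]\label{lem:two}
Let $F$ be a coloured graph on $n$ vertices in which every hole has size less than $n/2$. Then $F$ has a red and a blue component whose union has no contracting set.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $1/n\ll\delta\ll\beta$ and apply Lemma~\ref{lem:reduced}. By Lemmas~\ref{lem:two} and~\ref{lem:reduced}(2), it suffices to show that $\Gamma$ has no hole $(I,J)$ of size at least $r/2$. Suppose it has one, with $|I|\leq|J|$. Then $A:=\bigcup_{i\in I}V_i$ and $B:=\bigcup_{j\in J}V_j$ satisfy $|A|+|B|\geq(1/2-\delta)n$. By Lemma~\ref{lem:reduced}(1), every vertex of $A$ has at most $\delta n$ neighbours in $B$, and vice versa.

Let $k:=\min\{|A|,\lceil n/4\rceil-1\}$. Then $k+|B|\geq(1/2-\delta)n$, because either $k=|A|$, or else $k\geq n/4-1$ and $|B|\geq|A|\geq n/4$. Considering any $k$ vertices of $A$, we obtain
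\[
d_k\leq n-|B|+\delta n\leq k+(1/2+2\delta)n.
\]
As $1\leq k<n/4$, this contradicts the hypothesis.
\end{proof}

\begin{remark}\label{rem:BS}
In this proof, any $u\in A$ has a non-neighbour $v\neq u$ in $B$, and $\deg_G(u)+\deg_G(v)\leq 2n-|A|-|B|+2\delta n\leq(3/2+3\delta)n$. So the conclusion of Theorem~\ref{thm:two} also holds if distinct non-adjacent vertices have degree sum at least $(3/2+\beta)n$. This is the theorem of Bar\'at and S\'ark\"ozy~\cite{BS16}.
\end{remark}

\subsection{An Ore-type condition for three cycles}
Here the structural lemma assumes a degree sum condition that has no exceptions, not even for $u=v$.

\begin{definition}
A coloured graph $F$ on $n$ vertices is \emph{Ore} if $\deg_F(u)+\deg_F(v)>4n/3$ for all vertices $u,v$, not necessarily distinct, with $uv\notin E(F)$.
\end{definition}

\begin{lemma}[Structural lemma for three cycles]\label{lem:three}
Every Ore coloured graph has a family of at most three components whose union has no contracting set.
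\end{lemma}

To apply it, we record why each choice of components of the reduced graph fails, and then add edges in a way that preserves these obstructions.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $\eta:=\beta/8$ and $1/n\ll\delta\ll\eta$, and apply Lemma~\ref{lem:reduced}. Suppose that the desired cycles do not exist. Then $c(H)>7\eta r$ for every union $H$ of at most three components of $\Gamma$.

\emph{Step 1: Recording the obstructions.}
In each colour, we group the components of $\Gamma$ into \emph{bundles}. Start with one bundle per component, and merge two bundles with at most $\eta r$ vertices each for as long as possible. In the end there are at most $1/\eta+1$ bundles of each colour, and each bundle is a single component or has at most $2\eta r$ vertices.

Let $\mathcal B$ be a family of at most three bundles, and let $H_{\mathcal B}$ be the union of their components. The bundles in $\mathcal B$ that are not single components add at most $6\eta r$ vertices to any neighbourhood, so $c(H_{\mathcal B})>\eta r$. Fix a set $S_{\mathcal B}$ whose neighbourhood $N_{\mathcal B}$ in $H_{\mathcal B}$ satisfies $|N_{\mathcal B}|<|S_{\mathcal B}|-\eta r$.

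Partition $[r]$ into \emph{classes}, where two vertices share a class if they lie in the same bundles, the same sets $S_{\mathcal B}$ and the same sets $N_{\mathcal B}$. The number of classes is bounded in terms of $\eta$ alone. As $\delta\ll\eta$, the union $W$ of the classes with at least $2\delta r$ vertices misses at most $\eta r$ vertices. Define a coloured graph $F$ on $W$ by joining $i$ and $j$, possibly equal, in each colour that $\Gamma$ uses between the class of $i$ and the class of $j$. Then $F$ contains $\Gamma[W]$, and vertices in the same class have the same degree in $F$.

\emph{Step 2: $F$ is Ore.}
Let $i,j\in W$ with $ij\notin E(F)$, and pick $u\in V_i$. In $\Gamma$, the vertex $i$ has no neighbour in the class $J$ of $j$. Since $|J|m\geq2\delta(1-\delta)n>\delta n+1$, Lemma~\ref{lem:reduced}(1) shows that $u$ has a non-neighbour $v\neq u$ in some $V_k$ with $k\in J$. It also gives
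\[
(\deg_\Gamma(i)+\deg_\Gamma(k))\,m\geq\deg_G(u)+\deg_G(v)-2\delta n>(4/3+2\eta)rm.
\]
Hence $\deg_F(i)+\deg_F(j)=\deg_F(i)+\deg_F(k)>4r/3\geq4|W|/3$.

\emph{Step 3: The obstructions survive.}
By Lemma~\ref{lem:three}, some union $H$ of at most three components of $F$ has no contracting set. The vertex set of a bundle is a union of classes, so each component of $F$ lies within one bundle of its colour. Let $\mathcal B$ consist of the bundles that correspond to the components forming $H$. For every edge $ij$ of $H$, there is then an edge of $H_{\mathcal B}$ between the classes of $i$ and $j$. So $i\in S_{\mathcal B}$ implies $j\in N_{\mathcal B}$, and we reach the contradiction
\[
|N_H(S_{\mathcal B}\cap W)|\leq|N_{\mathcal B}|<|S_{\mathcal B}|-\eta r\leq|S_{\mathcal B}\cap W|.\qedhere
\]
\end{proof}

\section{Proof of the structural lemma for two cycles}\label{sec:two}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
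Write $V:=V(F)$. We first find a red component $R$ and a blue component $B$ that cover $V$ and such that every other component has at most $n/2$ vertices. Let $R$ be a largest component, which we may assume to be red. If $R=V$, take a largest blue component as $B$.

Otherwise, some edge leaves $R$, since there is no hole of size $n$. This edge is blue, and we let $B$ be its component. Then $R\cap B$ and $B\setminus R$ are non-empty, and so is $R\setminus B$ by the maximality of $R$. The two pairs
\[
(R\setminus B,\ B\setminus R)\qquad\text{and}\qquad(R\cap B,\ V\setminus(R\cup B))
\]
have no edges between their sides, and their sizes add up to $n$. The first is a hole, so the second has size above $n/2$ and cannot be one. Thus $R\cup B=V$ and $|R\cap B|>n/2$. All other components avoid $R\cap B$, so $R$ and $B$ are as required.

Now keep $R$ and $B$, suppose that their union has a contracting set, and take $S$ and $T$ as in Observation~\ref{obs:basic}. As $(S,T)$ is too large to be a hole, some lost component $L$ meets $S$. No edge between $S$ and $T$ has exactly one end in $L$, so the two pairs
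\[
(S\cap L,\ T\setminus L)\qquad\text{and}\qquad(S\setminus L,\ T\cap L)
\]
have no edges between their sides. The first is a hole because $|T|>n/2\geq|L|$. Since $S\subset T$, the second is a hole unless $S\subset L$, in which case its size is at most $|L|\leq n/2$. Adding the two sizes gives $|S|+|T|<n$, a contradiction.
\end{proof}

\section{Proof of the structural lemma for three cycles}\label{sec:three}
Throughout this section, $F$ is an Ore coloured graph on a set $V$ of $n$ vertices, and all degrees are taken in $F$.

\subsection{Component structure}
Non-adjacent vertices of $F$ have more than $n/3$ common neighbours. A vertex without non-neighbours has degree $n$, so
\begin{equation}\label{eq:mindeg}
\deg(v)>n/3\quad\text{for all }v\in V.
\end{equation}
Let $R_1,R_2,\dots$ be the red and $B_1,B_2,\dots$ the blue components. The \emph{cells} $A_{ij}:=R_i\cap B_j$, some of which may be empty, partition $V$. We write $a_{ij}:=|A_{ij}|$ and choose the labels so that $A_{11}$ is a largest cell. If $i\neq k$ and $j\neq\ell$, then a vertex of $A_{ij}$ and a vertex of $A_{k\ell}$ are non-adjacent, and all their common neighbours lie in $A_{i\ell}\cup A_{kj}$. Hence, for $i\neq k$ and $j\neq\ell$,
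\begin{equation}\label{eq:cross}
a_{ij},a_{k\ell}>0\quad\Longrightarrow\quad a_{i\ell}+a_{kj}>n/3.
\end{equation}

\subsection{Small lost components}
The following criterion does not depend on the colours of the kept components.

\begin{lemma}\label{lem:small}
Let $H$ be a union of components that cover $V$. Suppose that every lost component has at most $n/3$ vertices, and that any two of them have at most $n/2$ vertices in total. Then $H$ has no contracting set.
\end{lemma}

\begin{proof}
Otherwise, take $S$, $N$ and $T$ as in Observation~\ref{obs:basic}. Every $u\in S$ satisfies $\deg(u)\leq|N|+n/3$, as its neighbours in $T$ lie in a single lost component. If some $v\in T$ had no neighbour in $S$, then any $u\in S$ would give
\[
\deg(u)+\deg(v)\leq(|N|+n/3)+(n-|S|)<4n/3,
\]
which is impossible. So $T$ is covered by lost components that meet $S$. As $|T|>n/2$, there are at least three of these. Pick $u_1,u_2,u_3\in S$ in different lost components. These vertices are pairwise non-adjacent, so their degrees add up to more than $2n$. But no two of them have a common neighbour in $T$, so their degrees add up to at most $3|N|+|T|=n+2|N|<2n$.
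\end{proof}

\subsection{Two components of each colour}
One configuration needs a separate argument.

\begin{lemma}\label{lem:four}
Suppose that the components of $F$ are exactly $R_1,R_2,B_1,B_2$, and that $a_{12},a_{21},a_{22}\leq n/3<a_{12}+a_{21}$. Then the union of $R_1,B_1,B_2$ or the union of $R_1,R_2,B_1$ has no contracting set.
\end{lemma}

\begin{proof}
Suppose that both have one. Let $S$ be a minimal contracting set of the first union, and let $N$ be its neighbourhood there. A vertex $u\in S\cap R_1$ would have all its neighbours in $N$. By Observation~\ref{obs:basic}(1), it would have no loop and degree below $n/2$, which violates the Ore condition for the pair $u,u$. So $S\subset R_2$, and $N$ is the set of blue neighbours of $S$. The sets $S\cap B_1$ and $S\cap B_2$ have disjoint blue neighbourhoods, so one of them is contracting. By minimality, $S\subset A_{2j}$ for some $j\in[2]$.

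We claim that $A_{1j}\subset N$. Indeed, a vertex $v\in A_{1j}\setminus N$ has no neighbour in $S\cup A_{2,3-j}$, so any $u\in S$ would give the contradiction
\[
\deg(u)+\deg(v)\leq(|N|+|R_2|)+(n-|S|-a_{2,3-j})<n+a_{2j}\leq4n/3.
\]
It follows that $a_{1j}\leq|N|<|S|\leq a_{2j}$. Since $A_{11}$ is a largest cell, $j=2$. Thus $S\subset A_{22}$ and $A_{12}\subset N$. With the colours exchanged, the same argument gives a set $S'\subset A_{22}$ whose set $N'$ of red neighbours satisfies $|N'|<|S'|$ and $A_{21}\subset N'$.

We cannot have $S'\subset N$, as then
\[
a_{22}\geq|S|>|N|\geq a_{12}+|S'|>a_{12}+a_{21}>n/3.
\]
So there is $u'\in S'\setminus N$, and by symmetry there is $u\in S\setminus N'$. The blue neighbours of $u$ lie in $N$, and its red neighbours lie in $R_2\setminus S'$. In particular, $uu'\notin E(F)$. Likewise, all neighbours of $u'$ lie in $N'\cup(B_2\setminus S)$. Therefore
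\begin{align*}
\deg(u)+\deg(u')&\leq(|N|+|R_2|-|S'|)+(|N'|+|B_2|-|S|)\\
&<|R_2|+|B_2|=n-a_{11}+a_{22}\leq n,
\end{align*}
contrary to the Ore condition.
\end{proof}

\subsection{Proof of the structural lemma}\label{subsec:cases}
It remains to check that one of the last two lemmas always applies.

\begin{proof}[Proof of Lemma~\ref{lem:three}]
\emph{Case 1: $R_1\cup B_1=V$.}
Every other component lies inside $R_1$ or $B_1$, whichever has the opposite colour. So the other components are distinct cells different from $A_{11}$. Keep $R_1$, $B_1$ and, if there is one, a largest other component $K$. The lost components are cells different from $A_{11}$ and $K$, and no larger than either. Hence each has at most $n/3$ vertices, any two have at most $n/2$ in total, and Lemma~\ref{lem:small} applies.

\emph{Case 2: Two cells have more than $n/3$ vertices each.}
These cells lie in a common component, since otherwise \eqref{eq:cross} would give four cells of total size above $n$. Keep the three components that define the two cells, and let $U$ be the union of the two cells. By \eqref{eq:mindeg}, every vertex has a neighbour in $U$, so the kept components cover $V$. The lost components are disjoint from each other and from $U$. So they have fewer than $n/3$ vertices in total, and Lemma~\ref{lem:small} applies again.

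\emph{Case 3: Neither of the above.}
Now every cell other than $A_{11}$ has at most $n/3$ vertices. Some vertex lies outside $R_1\cup B_1$, so we may assume $a_{22}>0$. Then \eqref{eq:cross} gives $a_{12}+a_{21}>n/3$. Both summands must be positive, so \eqref{eq:cross} also gives $a_{11}+a_{22}>n/3$. By \eqref{eq:mindeg}, every vertex has a neighbour in one of these four cells, and thus lies in $R_1\cup R_2\cup B_1\cup B_2$.

Suppose that there is a further component, by symmetry $B_3$. Then $B_3\subset R_1\cup R_2$, so $a_{13}>0$ or $a_{23}>0$. By \eqref{eq:cross} and $a_{12},a_{21}\leq n/3$, we have
\[
a_{13}>0\ \Longrightarrow\ a_{12}+a_{23}>n/3\ \Longrightarrow\ a_{23}>0\ \Longrightarrow\ a_{21}+a_{13}>n/3\ \Longrightarrow\ a_{13}>0.
\]
So all these statements hold, and $(a_{11}+a_{22})+(a_{12}+a_{23})+(a_{21}+a_{13})>n$, which is absurd. Hence $R_1,R_2,B_1,B_2$ are the only components, and Lemma~\ref{lem:four} completes the proof.
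\end{proof}

\end{document}
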